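\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Generalized log canonical pairs of log numerical dimension zero}
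\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a generalized log canonical pair with an arbitrary real nef part, whose log canonical divisor has relative numerical dimension at most zero on the variety and on each log canonical center. We prove that it has a Mori fiber space or a log minimal model, and that the minimal model contracts to a canonical model in the category of algebraic spaces. This applies to every generalized pair with a generalized complement. We also prove that the relative semi-ampleness of any nef generalized log canonical divisor can be tested on finitely many reduced fibers. Examples show that the numerical bound is optimal for the contraction and that algebraic spaces cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$ throughout.

Generalized pairs (\emph{g-pairs}) were defined by Birkar and Zhang \cite{BZ16}. As for usual pairs, the existence of their flips rests on a theorem about relative log Calabi--Yau structures: if $A\geq 0$, $(X,B+A,\Mm)/Z$ is generalized log canonical (\emph{glc}), and $K_X+B+A+\Mm_X\sim_{\Rr,Z}0$, then $(X,B,\Mm)/Z$ has a Mori fiber space or a good minimal model. The case $\Mm=0$ is due to Birkar, Hacon--Xu and Hashizume \cite{Bir12,HX13,Has19}. Liu and Xie \cite[Theorem 1.1]{LX23} proved the theorem for NQC g-pairs, and Hu and Liu \cite[Theorem 1.3]{HL26} removed the NQC assumption.

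These results need an effective complement $A$. For g-pairs this is restrictive, since a complement naturally has a nef part of its own. This already happens when $-(K_X+B+\Mm_X)$ is nef over $Z$. Our main theorem assumes no complement of any kind, but only a numerical condition on the very general fibers of the glc centers.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)/Z$ be a glc g-pair, not necessarily NQC. Assume that
\begin{equation}\tag{$\star$}\label{star}
\kappa_\sigma\big(S^\nu/Z,(K_X+B+\Mm_X)|_{S^\nu}\big)\leq 0
\end{equation}
for the normalization $S^\nu$ of every glc center $S$, including $S=X$. Then:
\begin{enumerate}
\item $(X,B,\Mm)/Z$ has a Mori fiber space or a log minimal model.
\item For any log minimal model $(Y,B_Y,\Mm)/Z$, the divisor $K_Y+B_Y+\Mm_Y$ is NQC$/Z$ and is endowed with a map over $Z$ (Definition \ref{defn: ewm}). In particular, there is a proper morphism $Y\to V$ over $Z$, with connected fibers and onto a normal algebraic space, which contracts exactly the $(K_Y+B_Y+\Mm_Y)$-trivial curves over $Z$.
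\item If $(X,B,\Mm)$ is $\Qq$-factorial gdlt, then every $(K_X+B+\Mm_X)$-MMP$/Z$ with ample scaling is finite.
\end{enumerate}
\end{thm}

Condition \eqref{star} holds for $S$ if $S$ is generically finite over its image in $Z$, or if $-(K_X+B+\Mm_X)|_{S^\nu}$ is pseudo-effective over $Z$. For usual pairs that satisfy the latter condition on all centers, good minimal models were constructed by Hashizume \cite[Theorem 1.3]{Has18}. For projective $\Qq$-g-pairs, the preprint \cite{OAI26} obtains (1) without \eqref{star}. It does not cover real nef parts, and we do not use it.

The minimal model in Theorem \ref{thm: main} need not be good. The next theorem decides when it is, and it holds in every numerical dimension. A \emph{glc point} of $(X,B,\Mm)/Z$ is the generic point of the image in $Z$ of a glc center, $X$ included. There are finitely many glc points.

\begin{thm}\label{thm: fibers}
Let $(X,B,\Mm)/Z$ be a glc g-pair such that $K_X+B+\Mm_X$ is nef$/Z$. Then $K_X+B+\Mm_X$ is semi-ample$/Z$ if and only if its restriction to the reduced fiber $(X_z)_{\mathrm{red}}$ is semi-ample for every glc point $z$.
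\end{thm}

The closest earlier results, \cite[Theorem 5.1]{LX23} and \cite[Theorem 1.4]{HL26}, make their hypothesis over an open set containing the glc points, and they require the g-pair to be NQC and linearly decomposable, respectively. In positive characteristic, semi-ampleness is a fiberwise property of arbitrary line bundles \cite{CT20}. That statement is false in characteristic zero.

Combining the two theorems, we can treat generalized complements.

\begin{cor}\label{cor: complement}
Let $(X,B,\Mm)/Z$ be a glc g-pair such that $X\to Z$ is a contraction. Let $A\geq0$ be an $\Rr$-divisor and $\NN$ a nef$/Z$ b-divisor such that $(X,B+A,\Mm+\NN)$ is glc and
$$K_X+B+A+\Mm_X+\NN_X\equiv_Z0.$$
Then the conclusions of Theorem \ref{thm: main} hold. A log minimal model $(Y,B_Y,\Mm)/Z$ is good if and only if $K_Y+B_Y+\Mm_Y$ is $\Rr$-linearly trivial on the reduced fibers over its glc points. This is the case if $\NN=0$ and $K_X+B+A+\Mm_X\sim_{\Rr,Z}0$.
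\end{cor}

The last sentence recovers \cite[Theorem 1.1]{LX23} and \cite[Theorem 1.3]{HL26}, neither of which is used in our proofs. One would hope that the minimal model in Corollary \ref{cor: complement} is always good up to numerical equivalence. This is false, as are two other natural strengthenings of Theorem \ref{thm: main}(2).

\begin{thm}\label{thm: examples}
There are gdlt $\Qq$-g-pairs $(X,B,\Mm)/Z$ of each of the following kinds, with $X$ a smooth threefold, $X\to Z$ birational, and $L=K_X+B+\Mm_X$ nef$/Z$.
\begin{enumerate}
\item The hypotheses of Corollary \ref{cor: complement} hold, but $L$ is not numerically equivalent over $Z$ to a semi-ample$/Z$ $\Rr$-divisor.
\item Condition \eqref{star} holds, but the space $V$ is not a scheme.
\item The numerical dimensions in \eqref{star} are at most $1$, but $L$ is not endowed with a map.
\end{enumerate}
\end{thm}

We do not know whether the minimal model in Corollary \ref{cor: complement} is numerically good \'etale locally on $Z$.

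\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: idea} outlines the argument and proves Theorem \ref{thm: examples}. Section \ref{sec: prelim} collects the tools. Section \ref{sec: termination} constructs Zariski decompositions, from which termination follows. Section \ref{sec: gluing} constructs the contraction. Theorems \ref{thm: main} and \ref{thm: fibers} and Corollary \ref{cor: complement} are deduced in Section \ref{sec: proofs}.

\section{Outline of the proof of Theorem \ref{thm: main} and three examples}\label{sec: idea}

\subsection{Outline}
Write $L=K_X+B+\Mm_X$. The canonical bundle formula reduces the existence of a minimal model to the case where $X\to Z$ is birational. Following \cite{Bir12,Has19,Has18}, we then run an MMP with scaling of an effective divisor $C$, all of whose flipping loci lie in $\lf B\rf$.

The difficulty is special termination. Without the NQC condition, the coefficients produced by adjunction to a glc center $S$ do not lie in a DCC set. Hu and Liu \cite{HL26} observed that the local indices along the relevant divisors $D$ on $S$ stay bounded, and they combined this with a rational decomposition of $L$. No such decomposition is given here. We combine their observation with two other arguments.
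\begin{itemize}
\item If $D$ is horizontal over the image of $S$, then \eqref{star} bounds the multiplicity of $C$ along $D$. This multiplicity increases in a discrete set, so it stabilizes.
\item If $D$ is vertical, we first delete the boundary over the image of $D$. For the smaller g-pair the multiplicity of $C$ is again bounded. The minimal model of that g-pair gives an NQC divisor below $L$, and this restores discreteness for the original g-pair.
\end{itemize}

For the contraction, we glue the maps on the components of $\lf B\rf$ by Koll\'ar's theory, as in \cite{HX13,LX23}. No line bundle descends to the quotient in general, so the base-point-free theorem is replaced by Artin's contraction theorem. Theorem \ref{thm: fibers} follows by applying the contraction theorem to a $\Pp^1$-bundle over $X$.

\subsection{Examples}
The following three examples prove Theorem \ref{thm: examples}. The last two are built on classical surface examples of Zariski and Nagata (cf. \cite[Example 2.2]{LX23}).

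\begin{ex}[A generalized complement without a numerically good model]
Fix $p\in\Pp^2$. Let $F_3,G_3,H_4$ be very general forms in $x,y,w$ of degrees $3,3,4$ that vanish at $p$, and set
$$Z=\{uF_3+vG_3+H_4=0\}\subset\Pp^4.$$
Blowing up the triple line $\{x=y=w=0\}$ gives a hypersurface $X_1=\{uF_3+vG_3+tH_4=0\}$ in a $\Pp^2$-bundle over $\Pp^2$. The exceptional divisor $E=\{t=0\}$ is the smooth total space of the pencil spanned by $F_3$ and $G_3$, all of whose members are irreducible. The fibers of $X_1\to\Pp^2$ are lines, except for a plane over $p$. The only singularity of $X_1$ is a node on this plane, and it does not lie on $E$.

Blowing up the plane gives a small resolution $X\to X_1$ with exceptional curve $\Gamma$, and $X$ is a $\Pp^1$-bundle over $\mathrm{Bl}_p\Pp^2$. Let $f\colon X\to Z$ be the induced morphism. Then $K_X+E=f^*K_Z$. The group $\Pic X$ is generated by $f^*\Oo(1)$ and the pullbacks $l,e$ of a line and of the exceptional curve over $p$. The curves contracted by $f$ are $\Gamma$ and the cubics $c\subset E$. The divisor $P=\frac13l-e$ satisfies $P\cdot c=0$ and $P\cdot\Gamma=1$, so it is nef$/Z$.

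Take $(X,B,\Mm)=(X,E,\ov P)$, so that $L\sim_{\Qq,Z}P$. Let $Q\cong\Pp^1\times\Pp^1$ be the exceptional divisor of the blow-up $X'\to X$ of $\Gamma$. Then $\NN=-\ov P-\ov Q$ is nef$/Z$, since it has bidegree $(0,1)$ on $Q$ and degree $0$ on the cubics. The divisor $K_{X'}+E+\Mm_{X'}+\NN_{X'}$ is the pullback of $K_Z$. Thus Corollary \ref{cor: complement} applies with $A=0$.

Every $\Rr$-divisor numerically equivalent to $P$ over $Z$ is $\Rr$-linearly equivalent to $P$ over $Z$. If $P$ were semi-ample$/Z$, then $\Oo_c(1)\otimes\Oo_c(-3p)$ would be torsion on $c=\{F_3=0\}$, contrary to the choice of $F_3$.
\end{ex}

\begin{ex}[The canonical model need not be a scheme]
Let $F$ be the blow-up of $\Pp^2$ at twelve very general points of a smooth cubic. Let $c$ be the strict transform of the cubic and $l$ the pullback of a line. Then $\Pic F\to\Pic c$ is injective, $Q=l+c$ is nef and big with $Q\cdot c=0$, and $H=2Q-c$ is ample. Blow up the total space of $\Oo_F(-H)$ along the curve $c$ in its zero section. We obtain $\pi\colon X\to F$ with exceptional divisor $E$, and a birational morphism from $X$ to the affine cone $Z$ over $(F,H)$.

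Let $\tilde F$ and $\tilde R$ be the strict transforms of the zero section and of the preimage of $c$. They are disjoint, and
$$\tilde R\sim\tilde F+2\pi^*Q,\qquad K_X+E+\tilde F+\tilde R\sim0.$$
Hence $\tilde R$ is nef$/Z$, and the g-pair $(X,E,2\ov{\tilde R})$ has $L\sim2\pi^*Q$. Since $L|_E\equiv0$, condition \eqref{star} holds. The map $X\to V$ is generically finite on $\tilde F\cong F$ and contracts $c$. If $V$ were a scheme, some nonconstant rational function on $F$ would be regular along $c$. Its divisor of poles would be a nonzero element of the kernel of $\Pic F\to\Pic c$, which is impossible.
\end{ex}

\begin{ex}[The bound in \eqref{star} is optimal]
Let $F$ be the blow-up of nine very general points of a smooth cubic, with strict transform $c\sim-K_F$. Let $\pi\colon X\to F$ be the total space of an anti-ample line bundle, $B$ its zero section, and $X\to Z$ the contraction of $B$. For $\Mm=2\ov{\pi^*c}$ we have $L\sim\pi^*c$, which has numerical dimension $1$ on $B$. A map for $L$ would give a fibration of $F$ over a curve that contracts $c$. As $c^2=0$, a multiple of $c$ would be a fiber. But $\Oo_c(c)$ is not torsion.
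\end{ex}

\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98,LX23,HL26}. Varieties are quasi-projective, and birational models are projective over $Z$. Unless another base is named, positivity and numerical equivalence are relative to $Z$, and $f$ denotes the morphism to $Z$. An $\Rr$-divisor is \emph{NQC} if it is a nonnegative combination of nef Cartier divisors. The b-divisor obtained by pulling back an $\Rr$-Cartier divisor $D$ is written $\ov D$. We identify prime divisors over $X$ with valuations $v$, and write $v(D)=\mult_v\ov D$.

\subsection{Generalized pairs}
The nef part $\Mm$ of a g-pair is any b-divisor which descends to a nef $\Rr$-Cartier divisor on some model. We put $L_X=K_X+B+\Mm_X$, and similarly on other varieties. We write $a(v,X,B,\Mm)$ for log discrepancies, and we count $X$ as a glc center. We use the following standard facts from \cite[Section 4]{BZ16} and \cite[Sections 2 and 3]{HL22}.

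\begin{enumerate}
\item[(M1)] A glc g-pair has a $\Qq$-factorial gdlt modification. A glc center $S$ of a gdlt g-pair is normal. Adjunction makes it a gdlt g-pair whose glc centers are the glc centers contained in $S$.
\item[(M2)] Let $(X,B,\Mm)$ be $\Qq$-factorial gdlt. If $H$ is ample, then $L_X+H\sim_{\Rr,Z}K_X+\Delta$ for a klt pair with $\Delta$ big. The same holds for a positive multiple of $L_X$ if the g-pair is gklt and $L_X$ is big. So \cite{BCHM10} applies to these divisors. In particular, an $L_X$-MMP with ample scaling ends with a Mori fiber space if $L_X$ is not pseudo-effective. If it is infinite, then its scaling numbers tend to $0$.
\item[(M3)] Let $(X,B,\Mm)$ be $\Qq$-factorial gdlt and let $P$ be NQC. There is $\alpha_0$, depending only on $P$ and $\dim X$, such that every $(L_X+\alpha P)$-MMP with $\alpha\geq\alpha_0$ is $P$-trivial.
\end{enumerate}
We also use the cone theorem \cite[Theorem 2.1.1]{CHLX23} in the following form.
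\begin{enumerate}
\item[(M4)] For any g-pair, an $L_X$-negative extremal ray which does not lie in the closed cone spanned by the curves in the non-glc locus is spanned by a curve $\Gamma$ with $L_X\cdot\Gamma\geq-2\dim X$.
\end{enumerate}

Let $p\colon X'\to X$ be a log resolution to which $\Mm$ descends, and write
\begin{equation}\label{eq: truncated}
K_{X'}+B'+\Mm_{X'}=p^*L_X+E,
\end{equation}
where $B',E\geq0$ have no common component. We call $(X',B',\Mm)$ a \emph{truncated pullback} of $(X,B,\Mm)$. The divisor $E$ is $p$-exceptional.

\subsection{Zariski decompositions and numerical dimension}
We refer to \cite[Chapters III and V]{Nak04}, and to \cite[Section 3]{LX25} for the relative case. For pseudo-effective $D$, let $\sigma_v(D)\in[0,\infty]$ be the asymptotic order of vanishing along $v$ over $Z$. It depends only on the numerical class of $D$. It is homogeneous, subadditive, lower semicontinuous and local on $Z$, and it vanishes on nef classes. We put $N_\sigma(D)=\sum_Q\sigma_Q(D)Q$, summed over the prime divisors $Q$ on $X$. The \emph{positive part} of $D$ is $\PP(D)=\ov D-\sum_v\sigma_v(D)\,v$. For smooth $X$, the following hold.

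\begin{enumerate}
\item[(N1)] If $0\leq G\leq N_\sigma(D)$, then $D-G$ is pseudo-effective and $\PP(D-G)=\PP(D)$.
\item[(N2)] Let $X\to Y$ be a contraction over $Z$. Let $F\geq0$ be \emph{very exceptional} over $Y$: it is vertical, and each prime divisor of $Y$ is dominated by a prime divisor not in $\Supp F$. If $D\equiv_YF$, then $F\leq N_\sigma(D)$. This follows from the general negativity lemma \cite[Lemma 3.3]{Bir12}.
\item[(N3)] If $Z$ is a point and $G\geq0$ is supported on $N_\sigma(D)$, then $N_\sigma(D+G)=N_\sigma(D)+G$.
\end{enumerate}
We say that $D$ has an \emph{NQC Zariski decomposition} if $\PP(D)=\ov P$ for an NQC divisor $P$ on some model.

The number $\kappa_\sigma(X/Z,D)$ is Nakayama's numerical dimension on a very general fiber of the Stein factorization of $X\to Z$. It is $-\infty$ if $D$ is not pseudo-effective. It does not change under surjective pullback, or when an effective exceptional divisor is added to a birational pullback. It does not increase when a pseudo-effective divisor is subtracted. On a smooth projective variety, a pseudo-effective $D$ has $\kappa_\sigma(D)=0$ if and only if $D\equiv N_\sigma(D)$.

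The argument for the next lemma goes back to \cite{BH14}.

\begin{lem}\label{lem: zariski}
Let $(X,B,\Mm)/Z$ be gdlt with $X$ smooth. Suppose that $L_X=P+N$, where $P$ is NQC and $N=N_\sigma(L_X)$. Then there is a finite $L_X$-MMP $X\dashrightarrow Y$ with $\ov{L_Y}=\ov P$. It is an isomorphism outside $\Supp N$.
\end{lem}

\begin{proof}
Let $Q$ be a component of $N$. The function $\beta\mapsto\sigma_Q(N+\beta P)$ is convex on $[0,\infty)$ and is at most $\mult_QN$, with equality at $\beta=1$. So it is constant. Take $\alpha\gg0$ and run an $(L_X+\alpha P)$-MMP with scaling of an ample divisor $H$. By (M3), its steps are $P$-trivial, hence negative for $L_X$ and for $N$. If $Q$ were never contracted, then $\sigma_Q(L_X+\alpha P+\lambda H)=0$ for arbitrarily small $\lambda\geq0$ by (M2), a contradiction. So after finitely many steps $N$ is contracted, and $L_Y$ is the transform of $P$.
\end{proof}

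\begin{lem}\label{lem: star}
Let $(X,B,\Mm)/Z$ be a glc g-pair satisfying \eqref{star}. Then \eqref{star} holds for
\begin{enumerate}
\item every birational glc g-pair $(Y,B_Y,\Mm)/Z$ with $\ov{L_Y}\leq\ov{L_X}$, and
\item every truncated pullback $(X',B',\Mm)/Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition on the whole variety is clear in both cases.

(1) Let $v$ be a glc place of $Y$. We have
$$a(v,Y,B_Y,\Mm)=a(v,X,B,\Mm)+\mult_v(\ov{L_X}-\ov{L_Y}),$$
so both terms on the right vanish. Realize $v$ as a divisor $Q$ on a common resolution. Then $\kappa_\sigma(Q/Z,L_Y|_Q)\leq\kappa_\sigma(Q/Z,L_X|_Q)\leq0$.

(2) By Lemma \ref{lem: zariski} over $X$, there is an MMP $X'\dashrightarrow X''$ with $\ov{L_{X''}}=\ov{L_X}$, which is an isomorphism outside $\Supp E$. A glc center $S'$ of $X'$ is not contained in $\Supp E$, so it is birational to a glc center $S''$ of $X''$. Give both the g-pair structures induced by adjunction. For a prime divisor $D$ on $S''$,
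$$1\geq a(D,S'')=a(D,S')+\mult_D\ov{E|_{S'}}.$$
If the last term were positive, then $a(D,S')\geq1$ because $(X',B'+\Supp E)$ is log smooth and lc, a contradiction. So $\ov{E|_{S'}}$ is exceptional over $S''$. Hence $L_{X'}|_{S'}$ and $L_{X''}|_{S''}$ have the same numerical dimension, which is at most $0$ by (1).
\end{proof}

\subsection{Numerically abundant divisors}
The following lemma is a relative form of a result of Lehmann \cite{Leh15}.

\begin{lem}\label{lem: descent}
Let $X\to Y$ be a contraction over $Z$, and let $P$ be a nef $\Rr$-divisor on $X$ which is numerically trivial on a very general fiber. Then there are resolutions $\mu\colon X'\to X$ and $Y'\to Y$, with induced morphism $h\colon X'\to Y'$, and a nef $\Rr$-divisor $D$ on $Y'$ such that $\mu^*P\equiv_Zh^*D$.
\end{lem}

\begin{proof}
By flattening, it suffices to treat a flat morphism $h\colon X\to Y$ with connected fibers of dimension $d$, where $Y$ is smooth and $X$ is integral but possibly not normal. We may assume $d\geq1$. Let $H$ be ample on $X$. The number $P\cdot H^{d-1}\cdot[X_y]$ is zero for all $y$, so the nef divisor $P$ is numerically trivial on every fiber. Put $D=h_*(P\cdot H^d)/(H^d\cdot[X_y])$.

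Let $\Gamma$ be the normalization of a curve in a fiber of $X\to Z$, and let $\Phi$ be the class of a fiber of $X\times_Y\Gamma\to\Gamma$. Each component $X_j$ of $X\times_Y\Gamma$ dominates $\Gamma$. On $X_j$ the classes $P$ and $\Phi$ are nef and $P\cdot\Phi\cdot H^{d-1}=0$. By the Hodge index theorem, $P|_{X_j}\equiv c_j\Phi$ for some $c_j$. Since the fibers are connected, any two components are joined by a chain of components whose consecutive intersections dominate $\Gamma$. So all the $c_j$ equal one number $c$, and $h^*D\cdot\Gamma=c$ by the definition of $D$. The curve $\Gamma$ defines a section of $X\times_Y\Gamma\to\Gamma$, so $P\cdot\Gamma=c$ as well.
\end{proof}

A nef $\Rr$-divisor $P$ on $X$ is \emph{numerically abundant} if there are a resolution $\mu\colon X'\to X$, a contraction $h\colon X'\to Y$ over $Z$ with $Y$ smooth, and a nef and big $D$ on $Y$ with $\mu^*P\equiv h^*D$. This property is preserved by surjective pullback. By Lemma \ref{lem: descent}, it holds if $\kappa_\sigma(X/Z,P)=0$.

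Let $\mathcal E(P)$ be the smallest rational linear subspace of $N^1(X/Z)$ that contains $P$. Then $P$ is NQC if and only if a neighborhood of $P$ in $\mathcal E(P)$ consists of nef classes. In particular, the NQC property descends along surjective morphisms.

\begin{lem}\label{lem: nqc}
Let $(X,B,\Mm)/Z$ be glc. If $L=L_X$ is nef and is numerically abundant on the normalization of every glc center, then $L$ is NQC. In particular, this holds if $L$ is nef and \eqref{star} is satisfied.
\end{lem}

\begin{proof}
We may assume that the g-pair is $\Qq$-factorial gdlt, of dimension $n$. By adjunction and induction, all classes in some neighborhood $U$ of $L$ in $\mathcal E(L)$ are nef on $W=\lf B\rf$.

Write $\mu^*L\equiv h^*D$ as above, and $D\equiv A+G$ with $A$ ample and $G\geq0$. Fix a small $\epsilon>0$. The rational subspace $h^*N^1(Y/Z)$ contains $\mu^*\mathcal E(L)$. So, after shrinking $U$, each $L'\in U$ satisfies
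$$\mu^*\big((1+\epsilon)L'-L\big)\equiv h^*(A'+\epsilon G)$$
for an ample $A'$ close to $\epsilon A$. The g-pair $(X,B+\epsilon\mu_*h^*G,\Mm+\ov{h^*A'})$ has log canonical class $(1+\epsilon)L'$. By the negativity lemma, its log discrepancies are $a(v,X,B,\Mm)-\epsilon v(h^*G)$, so it is gklt outside $W$. By (M4), every $L'$-negative extremal ray contains a curve $\Gamma$ with $L'\cdot\Gamma\geq-2n$.

We finish with Shokurov's polytope argument. Choose a simplex in $U$ with rational vertices $L_j$ and with $L$ in its interior, and write $L=\sum a_jL_j$ with $a_j>0$. Let $R$ be an extremal ray on which some $L_j$ is negative, and let $\Gamma$ be a curve of minimal degree in $R$. All the numbers $L_k\cdot\Gamma$ are at least $-2n$, and their denominators are bounded. Also $L\cdot\Gamma\neq0$, since otherwise $\mathcal E(L)\subset R^\perp$. Hence $L\cdot\Gamma\geq\delta$ for some $\delta>0$ independent of $R$. For $t=\delta/(\delta+2n)$, every class $(1-t)L+tL_j$ is therefore nef.
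\end{proof}

\subsection{Canonical bundle formula}
We use the following form of \cite[Section 11, Theorem 11.4.4]{CHLX23}. The formula for log discrepancies is the definition of the discriminant.

\begin{thm}\label{thm: cbf}
Let $h\colon X\to Y$ be a contraction over $Z$, and let $(X,\Delta,\Mm)/Z$ be a sub-glc g-sub-pair with $K_X+\Delta+\Mm_X\sim_\Rr h^*D$. Assume that, over a dense open subset of $Y$, it is the crepant pullback of a g-pair by a birational morphism over $Y$. Then there is a g-sub-pair $(Y,\Delta_Y,\NN)/Z$ with $K_Y+\Delta_Y+\NN_Y\sim_\Rr D$ and
$$a(w,Y,\Delta_Y,\NN)=\min\big\{a(v,X,\Delta,\Mm)/e\ :\ v|_{\mathbb C(Y)}=ew,\ e\geq1\big\}$$
for every prime divisor $w$ over $Y$.
\end{thm}

\begin{lem}\label{lem: base}
Let $(X,B,\Mm)/Z$ be glc, let $p\colon X'\to X$ be birational, and let $h\colon X'\to Y$ be a contraction over $Z$. Assume that $X\dashrightarrow Y$ restricts to a proper morphism between dense open subsets, and that $p^*L_X\equiv h^*D+F$ with $F\geq0$ vertical over $Y$. After passing to higher models of $X'$ and $Y$ and pulling back $D$ and $F$, we have a truncated pullback \eqref{eq: truncated} and a log smooth glc g-pair $(Y,B_Y,\NN)/Z$, with $\NN$ descending to $Y$, such that:
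\begin{enumerate}
\item $L_Y\sim_\Rr D+E_Y$, where $E_Y\geq0$ and $h^*E_Y\leq E+F$.
\item Every glc place of $Y$ is, up to a multiple, the restriction of a glc place $v$ of $X$ with $v(E+F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a(v)=a(v,X,B,\Mm)$. The b-divisor $\Mm'=\Mm+\ov{h^*D+F-p^*L_X}$ is nef. The g-sub-pair $(X',B'-E-F,\Mm')$ has log canonical divisor $h^*D$ and log discrepancies $a(v)+v(F)$. Apply Theorem \ref{thm: cbf}, pass to a log resolution of $(Y,\Delta_Y)$ to which $\NN$ descends, and write $\Delta_Y=B_Y-E_Y$ with $B_Y,E_Y\geq0$ having no common component. Since $(Y,B_Y+\Supp E_Y)$ is lc, we have $a(w,Y,B_Y,\NN)\geq1$ whenever $w(E_Y)>0$.

Let $v$ be a component of $h^*E_Y$, with restriction $ew$. Then
$$a(v)+v(F)\geq e\big(1+w(E_Y)\big)\geq1+v(h^*E_Y).$$
As $v(E)\geq a(v)-1$, this proves (1).

If $w$ is a glc place of $(Y,B_Y,\NN)$, then $w(E_Y)=0$. So some $v$ over $w$ has $a(v)=v(F)=0$. Finally $v(E)=0$, because $a(v)-v(E)=a(v,X',B',\Mm)\geq0$.
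\end{proof}

\section{Zariski decompositions and termination}\label{sec: termination}

The purpose of this section is to prove the following.

\begin{thm}\label{thm: zariski}
Let $(X,B,\Mm)/Z$ be a glc g-pair satisfying \eqref{star}. If $L_X$ is pseudo-effective, then it has an NQC Zariski decomposition.
\end{thm}

\subsection{Variation of the positive part}
The next lemma plays the role of \cite[Theorem 4.1]{Bir12}.

\begin{lem}\label{lem: affine}
Let $(X,B,\Mm)/Z$ and $(X,B+C,\Mm)/Z$ be glc g-pairs with $C\geq0$. If $L=L_X$ has an NQC Zariski decomposition, then $t\mapsto\PP(L+tC)$ is affine on some interval $(0,\epsilon]$.
\end{lem}

\begin{proof}
Replace $X$ with a log resolution to which $\Mm$ and $\PP(L)$ descend. Replace $B$ with its strict transform plus the reduced exceptional divisor, and $C$ with its strict transform. By (N1) and (N2), this does not change $\PP(L+tC)$ for $t\in[0,1]$. The MMP of Lemma \ref{lem: zariski} is also an $(L+tC)$-MMP for small $t$. So, after rescaling $C$, we may assume that $L$ is NQC and that $(X,B+C,\Mm)$ is $\Qq$-factorial gdlt.

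Take $\alpha_0$ as in (M3) for $P=L$, and let $H$ be ample. By (M2), some MMP for $(1+\alpha_0)L+C+H$ ends with a minimal model. It is $L$-trivial, so it ends with a minimal model of $(1+\alpha)L+C+H$ for every $\alpha\geq\alpha_0$. Hence $\sigma_v((1+\alpha)L+C+H)$ is independent of $\alpha\geq\alpha_0$ for every $v$. Letting $H\to0$, the same is true of $\sigma_v((1+\alpha)L+C)$, which is at most $v(C)$. By homogeneity, $\sigma_v(L+tC)$ is linear for $0<t\leq1/(1+\alpha_0)$.
\end{proof}

Consider an infinite $L_0$-MMP $X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of $C_0$, whose scaling numbers $\lambda_j$ tend to $0$. Put
$$\EE_j=\ov{L_j}-\ov{L_{j+1}}=\lambda_j\big(\ov{C_{j+1}}-\ov{C_j}\big)\geq0.$$
For $t\in[\lambda_i,\lambda_{i-1}]$, we have
\begin{equation}\label{eq: scaling}
\PP(L_0+tC_0)=\ov{L_i+tC_i}=\ov{L_0+tC_0}-\sum_j\max\{0,1-t/\lambda_j\}\,\EE_j.
\end{equation}
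The right-hand side is affine near $t=0$ only if $\EE_j=0$ for $j\gg0$. Since positive parts are local on $Z$, we obtain the following from Lemma \ref{lem: affine} and (M2).

\begin{cor}\label{cor: termination}
Let $(X,B,\Mm)/Z$ be $\Qq$-factorial gdlt. If $L_X$ has an NQC Zariski decomposition over an open set $U\subset Z$, then in any $L_X$-MMP$/Z$ with ample scaling, all but finitely many steps are isomorphisms over $U$.
\end{cor}

\subsection{The birational case}

\begin{lem}\label{lem: index}
Let $(X,\Delta,\Mm)$ be $\Qq$-factorial gdlt, $S$ a glc center, and $D$ a prime divisor on $S$ with log discrepancy $a>0$ for the induced g-pair. Let $\Xi$ be a prime divisor on $X$ not containing $S$. Then $\mult_D(\Xi|_S)\in\frac1m\mathbb Z$ for some positive integer $m\leq1/a$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of the components of $\lf\Delta\rf$ that contain $S$. For small irrational $b>0$, the pair $(X,\Sigma+b\Xi)$ is dlt near $S$. By iterated adjunction \cite[Chapter 16]{Kol92}, the coefficient of $D$ in its different on $S$ has the form $(m-1+kb)/m$ with $m,k$ integers. This coefficient also equals $d+b\mult_D(\Xi|_S)$, where $d\in\Qq$ is the coefficient for $(X,\Sigma)$. So $d=1-1/m$ and $\mult_D(\Xi|_S)=k/m$. Finally, $d\leq1-a$.
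\end{proof}

\begin{prop}\label{prop: birational}
Assume Theorem \ref{thm: zariski} in dimensions less than $n$. Then it holds when $\dim X=n$ and $f\colon X\to Z$ is birational.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We set up a Noetherian induction on $Z$.

Call an open set of $Z$ \emph{good} if $L_X$ has an NQC Zariski decomposition over it. The union of two good open sets is good. Indeed, over the union, an MMP with ample scaling on a gdlt modification terminates by Corollary \ref{cor: termination}. The resulting nef divisor is NQC by Lemmas \ref{lem: star} and \ref{lem: nqc}. So there is a largest good open set $Z^0$, and it is not empty.

Suppose that $Z^0\neq Z$, and let $T$ be a component of $Z\setminus Z^0$. To \emph{shrink} $Z$ will mean to replace it with a neighborhood of the generic point of $T$. We may assume that $Z$ is affine and $T=Z\setminus Z^0$.

Choose $0\leq\Theta\sim_\Rr L_X$. Choose an effective principal divisor $\Xi$ on $Z$ that contains $T$ and the images of all glc centers other than $X$. Take a truncated pullback \eqref{eq: truncated} to a log resolution of $(X,B+\Theta+f^*\Xi)$ on which the preimage of $T$ is a divisor. Let $B^\flat$ be obtained from $B'$ by deleting the components that map into $T$. By Lemma \ref{lem: star}, both $(X',B',\Mm)$ and $(X',B^\flat,\Mm)$ satisfy \eqref{star}. Their log canonical divisors agree over $Z^0$ and have an NQC Zariski decomposition there.

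We will prove, first for $\Delta=B^\flat$ and then for $\Delta=B'$, that
$$L:=K_{X'}+\Delta+\Mm_{X'}$$
has an NQC Zariski decomposition after shrinking $Z$. The second case contradicts the maximality of $Z^0$.

\medskip

\noindent\textbf{Step 2}. We construct an MMP whose flipping loci lie in the reduced boundary.

For $k\gg0$, the divisor $p^*(\Theta+kf^*\Xi)+E-(B'-\Delta)$ is effective and its support contains $\lf\Delta\rf$. Thus $L\sim_\Rr G+C$, where $G,C\geq0$, $\Supp G=\lf\Delta\rf$, $C$ has no component in $\lf\Delta\rf$, and $\Delta+C$ has simple normal crossing support. For small $t>0$, the g-pair $(X',\Delta+tC,\Mm)$ is gdlt, and
\begin{equation}\label{eq: klt}
L+tC\sim_\Rr(1+t)\Big(K_{X'}+\Delta-\frac t{1+t}G+\Mm_{X'}\Big)
\end{equation}
is a multiple of a big gklt log canonical divisor. By (M2), an $(L+tC)$-MMP ends with a minimal model $X^t$, and it contracts exactly $\Supp N_\sigma(L+tC)$. This support lies in $\Supp(G+C)$. By convexity it is independent of $t\in(0,t_0]$ for some small $t_0$, so these $X^t$ are isomorphic in codimension one.

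Put $X_0=X^{t_0}$, and use subscripts for strict transforms. Then $\PP(L_0+tC_0)=\PP(L+tC)$ for $t\in(0,t_0]$, since both are computed on $X^t$. Run an $L_0$-MMP $X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of $C_0$, with scaling numbers $t_0=\lambda_{-1}\geq\lambda_0\geq\cdots$. By \eqref{eq: klt}, (M2) and finiteness of models \cite{BCHM10}, this MMP exists, and either it terminates or $\lambda_i\to0$. We have
\begin{equation}\label{eq: compare}
\ov{L_i+tC_i}=\PP(L+tC)\leq\ov{L+tC}\qquad\text{for }t\in[\lambda_i,\lambda_{i-1}],\ t>0.
\end{equation}

It suffices to show that some $L_i$ is nef after shrinking $Z$. Indeed, \eqref{eq: compare} then holds for all $t\in(0,\lambda_{i-1}]$. So $\ov L-\ov{L_i}$ is effective and exceptional over $X_i$, and $\PP(L)=\ov{L_i}$. This divisor is NQC by Lemmas \ref{lem: star} and \ref{lem: nqc}.

We may therefore assume that the MMP is infinite. We will freely discard finitely many steps and renumber. By Lemma \ref{lem: affine} over $Z^0$ and \eqref{eq: scaling}, we may assume that all steps are flips which are isomorphisms over $Z^0$. We may also assume that no flipping locus contains a glc center. Each step is $L$-negative and $C$-positive, hence $G$-negative, so its flipping locus lies in $\lf\Delta_i\rf$. It is enough to prove the following.

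\smallskip

\noindent\textit{Claim}. Let $S_0\neq X_0$ be a glc center of $(X_0,\Delta_0,\Mm)$, with transforms $S_i$. After shrinking $Z$, the $i$-th flipping locus is disjoint from $S_i$ for all $i\gg0$.

\smallskip

Indeed, the claim implies that all late steps are isomorphisms over the shrunk base. Then $L_i+\lambda_jC_i$ is nef for all $j\geq i\gg0$, so $L_i$ is nef.

We prove the claim by induction on $\dim S_0$. So we assume that all flipping loci avoid the glc centers properly contained in $S_i$. After shrinking $Z$, either $f(S_0)=T$ or $f(S_0)\not\subset T$.

\medskip

\noindent\textbf{Step 3}. We restrict to the center and estimate on its general fiber.

The map $X'\dashrightarrow X_0$ is an MMP for the gdlt g-pair $(X',\Delta+t_0C,\Mm)$, so it is an isomorphism at the generic point of $S_0$. Thus $S_0$ is the transform of a glc center $S$ of $(X',\Delta,\Mm)$. Let $\LL$ and $\LL_i$ be the b-divisors defined by the log canonical divisors that adjunction induces on $S$ and $S_i$. Put $\CC=\ov{C|_S}$ and $\CC_i=\ov{C_i|_{S_i}}$; these are effective. Write $a_i(D)$ for log discrepancies on $S_i$. From now on, let
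$$\EE_i=\LL_i-\LL_{i+1}=\lambda_i(\CC_{i+1}-\CC_i)\geq0.$$
Then $a_{i+1}(D)-a_i(D)=\mult_D\EE_i$. By the negativity lemma, this number is positive exactly when the center of $D$ on $S_i$ lies in the flipping locus. By \eqref{eq: compare},
\begin{equation}\label{eq: restricted}
\LL_i+\lambda_i\CC_i\leq\LL+\lambda_i\CC.
\end{equation}

Let $\tilde S\to S$ be any resolution, and let $\Phi$ be a very general fiber of the Stein factorization of $\tilde S\to Z$. Let $\ell,c,\ell_i,c_i$ be the restrictions to $\Phi$ of the traces on $\tilde S$ of $\LL,\CC,\LL_i,\CC_i$. The divisor $q_i=\ell_i+\lambda_ic_i$ is the pushforward of a nef divisor, so $N_\sigma(q_i)=0$. By \eqref{eq: restricted}, $\ell$ is pseudo-effective. By \eqref{star}, we can write $\ell=\ell_\infty+N$ with $N=N_\sigma(\ell)$ and $\ell_\infty\equiv0$.

By lower semicontinuity, there is $t_1>0$ with $\Supp N\subset\Supp N_\sigma(N+t_1c)$. For $0<t\leq t_1$, apply (N3) to
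$$N+tc=\frac t{t_1}(N+t_1c)+\Big(1-\frac t{t_1}\Big)N.$$
It gives $N_\sigma(\ell+tc)\geq(1-t/t_1)N$. With $c'=c+N/t_1$, we get for $i\gg0$
$$q_i\leq\ell+\lambda_ic-N_\sigma(\ell+\lambda_ic)\leq\ell_\infty+\lambda_ic'.$$
The effective divisor $\ell_\infty+\lambda_ic'-q_i$ has degree at most $\lambda_i\deg c'$ for any polarization of $\Phi$. So $q_i\to\ell_\infty$ coefficientwise. For $k\geq i$ we have $\ell_i+\lambda_kc_i\geq q_k$, and letting $k\to\infty$ gives $\ell_i\geq\ell_\infty$. We conclude that
\begin{equation}\label{eq: fiber}
0\leq c_i\leq c'\quad\text{and}\quad0\leq\ell_i-\ell_\infty\leq\lambda_ic'\qquad\text{for }i\gg0.
\end{equation}

\medskip

\noindent\textbf{Step 4}. We show that, after shrinking $Z$, $\EE_i$ is exceptional over $S_{i+1}$ for $i\gg0$.

Let $\mathcal D$ be the set of prime divisors $D$ over $S_0$ with $a_0(D)<1$ whose center maps into $T$ and lies in no glc center other than $S_0$. It is finite, since $S_0$ is gklt outside its smaller glc centers. Shrink $Z$ so that every member of $\mathcal D$ dominates $T$. If $D$ is a divisor on $S_{i+1}$ with $\mult_D\EE_i>0$, then $a_0(D)<a_{i+1}(D)\leq1$. As all steps are isomorphisms near the smaller centers, $D\in\mathcal D$.

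Fix $D\in\mathcal D$, and let $I$ be the set of $i$ such that $D$ is a divisor on $S_i$. The sequences $a_i(D)$ and $\mult_D\CC_i$ are nondecreasing, and both increase strictly when $\mult_D\EE_i>0$. So it suffices to show that one of them takes finitely many values on $I$.

We have $a_i(D)\geq a_0(D)>0$. By Lemma \ref{lem: index}, there is an integer $m$, independent of $i\in I$, with the following property: every integral divisor on $X_i$ whose support does not contain $S_i$ restricts to $S_i$ with multiplicity in $\frac1m\mathbb Z$ along $D$. The divisor $C_i$ is effective with fixed coefficients. So $\mult_D\CC_i$ takes finitely many values on $I$ as soon as it is bounded on $I$. There are three cases.

\smallskip

\noindent\textit{Case 1}: $f(S)=T$. Choose $\tilde S$ so that $D$ is a divisor on it. Then $D$ meets $\Phi$, and $\mult_D\CC_i$ is bounded by \eqref{eq: fiber}.

\smallskip

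\noindent\textit{Case 2}: $f(S)\not\subset T$ and $\Delta=B^\flat$. The pair $(X',B^\flat)$ stays log smooth and lc when the reduced preimage of $T$ is added to its boundary. So the log discrepancy of $D$ on $S$ is at least $1$. For $i\in I$ we have $a_i(D)\leq1$, hence $\mult_D(\LL-\LL_i)\leq0$. Now \eqref{eq: restricted} gives $\mult_D\CC_i\leq\mult_D\CC$.

\smallskip

\noindent\textit{Case 3}: $f(S)\not\subset T$ and $\Delta=B'$. We use the result for $B^\flat$. On some resolution $\tilde X\to X'$, the positive part of $K_{X'}+B^\flat+\Mm_{X'}$ is given by $P=\sum r_kP_k$, with $r_k>0$ and $P_k$ nef and Cartier. We have $\ov P\leq\ov L$. Over $Z^0$ we have $\ov P=\ov{L_i}$, by Step 2. Let $F_i\geq0$ be the trace of $\ov L-\ov P$ on $X_i$. Its coefficients lie in a finite set independent of $i$.

Let $\hat X$ be a common resolution of $\tilde X$ and $X_i$, with $q\colon\hat X\to X_i$. We keep the names $P$ and $P_k$ for their pullbacks. Then
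\begin{equation}\label{eq: weak}
q^*L_i-P=q^*F_i+\sum_kr_k(q^*q_*P_k-P_k).
\end{equation}
Every term on the right is effective by the negativity lemma. The left-hand side is supported over $T$, so every term is.

A proper birational morphism has a rational point over each regular point of its target. So we can fix a subvariety of $\tilde X$ that maps birationally onto $S$, and lift it birationally to a subvariety $\hat S\subset\hat X$. No term of \eqref{eq: weak} contains $\hat S$. The term $q^*q_*P_k-P_k$ depends only on the linear equivalence class of $P_k$. Since $X_i$ is smooth at the generic point of $S_i$, we may compute it with a representative such that $\Supp q_*P_k$ does not contain $S_i$. As $P_k$ is Cartier, the restriction of this term to $\hat S$ has multiplicity in $\frac1m\mathbb Z_{\geq0}$ along $D$ for $i\in I$.

Hence $m\cdot\mult_D\big((q^*L_i-P)|_{\hat S}\big)$ lies in the monoid generated by the $r_k$ and the coefficients of the $F_i$, which is discrete. This multiplicity is a constant minus $a_i(D)$, so it is nonincreasing in $i$. Therefore $a_i(D)$ takes finitely many values on $I$.

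\medskip

\noindent\textbf{Step 5}. We prove the claim.

After renumbering, $\EE_i$ is exceptional over $S_{i+1}$ for all $i$. So $S_{i+1}\dashrightarrow S_i$ is an isomorphism at the generic point of every divisor of $S_{i+1}$, and $\EE_j$ is exceptional over $S_i$ for all $j<i$. By (N1) and (N2), formula \eqref{eq: scaling} now holds on $S_0$:
\begin{equation}\label{eq: scaling on S}
\PP\big((L_0+tC_0)|_{S_0}\big)=\LL_0+t\CC_0-\sum_j\max\{0,1-t/\lambda_j\}\,\EE_j\qquad(0<t\leq\lambda_0).
\end{equation}

We check \eqref{star} for the g-pair on $S_0$. Choose $\tilde S$ in Step 3 to dominate $S_0$. By \eqref{eq: fiber}, $\ell_0\geq\ell_\infty$ is pseudo-effective. By (N2), $\ell_0-\ell_i\leq N_\sigma(\ell_0)$ for all $i$. Passing to the limit gives $\ell_0-N_\sigma(\ell_0)\leq\ell_\infty\equiv0$, so $\kappa_\sigma(\ell_0)=0$. On a smaller glc center, the b-divisors corresponding to $\LL_i$ and $\CC_i$ are independent of $i$. There \eqref{eq: restricted} gives $\LL_0\leq\LL$ in the limit, so the numerical dimension is at most $0$.

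By Theorem \ref{thm: zariski} in lower dimension, $L_0|_{S_0}$ has an NQC Zariski decomposition. The g-pair on $S_0$ stays glc when $\lambda_0C_0|_{S_0}$ is added. So Lemma \ref{lem: affine} and \eqref{eq: scaling on S} give $\EE_j=0$ for $j\gg0$. This means that the $j$-th flipping locus is disjoint from $S_j$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm: zariski}]
We use induction on $\dim X$. We may assume that $f$ is a contraction and that the g-pair is $\Qq$-factorial gdlt. By Proposition \ref{prop: birational}, we may assume $\dim X>\dim Z$.

By (M2) and Lemma \ref{lem: star}, after finitely many steps of an MMP with ample scaling we may assume that $L_X$ is a limit of movable divisors. On a resolution of a very general fiber, the pullback of $L_X$ is then numerically equivalent to its negative part, which is exceptional. By the negativity lemma, $L_X$ is numerically trivial on the generic fiber $X_\eta$.

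We first find a contraction $X_\eta\to Y_\eta$ with positive-dimensional fibers such that, on some model of $X$, the pullback of $L_X$ is numerically equivalent \emph{over $Z$} to a divisor that is vertical over $Y_\eta$. (For a related descent problem, see \cite{Zha26}.) Consider the morphism from $X_\eta$ to its Albanese torsor.

If it has positive-dimensional fibers, let $X_\eta\to Y_\eta$ be its Stein factorization. Geometrically, $L_X|_{X_\eta}$ lies in $\Pic^0\otimes\Rr$, so it is pulled back from the Albanese variety. Hence it is $\Rr$-linearly trivial on the generic fiber of $X_\eta\to Y_\eta$, as required.

Otherwise $X_\eta$ has maximal Albanese dimension, so $K_{X_\eta}$ is $\Qq$-linearly equivalent to an effective divisor. Since $B\geq0$ and $\Mm_X$ is pseudo-effective, we get $K_{X_\eta}\sim_\Qq0$, $B|_{X_\eta}=0$ and $\Mm_X|_{X_\eta}\equiv0$. The b-divisor $\ov{\Mm_X}-\Mm$ is effective, and it is anti-nef on the generic fiber, so it is vertical. Thus $\Mm$ is numerically trivial on the generic fiber. By Lemma \ref{lem: descent}, $\Mm$ is numerically equivalent over $Z$ to a vertical divisor on some model. So we can take $Y_\eta=\eta$.

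By flattening, choose a birational morphism $p\colon X'\to X$ and an equidimensional contraction $h\colon X'\to Y$, where $Y$ is a smooth model of $Y_\eta$ over $Z$. Subtracting from the vertical divisor the largest possible pullback from $Y$, we get
$$p^*L_X\equiv h^*D+F$$
with $F\geq0$ very exceptional over $Y$. By (N2), $F\leq N_\sigma(p^*L_X)$ holds after pulling back to any resolution of $X'$.

Apply Lemma \ref{lem: base} and put $G=E+F-h^*E_Y$. Then
$$0\leq G\leq E+F\leq N_\sigma(L_{X'}),\qquad L_{X'}-G\equiv h^*L_Y.$$
By (N1), $L_Y$ is pseudo-effective. By Lemma \ref{lem: base}(2), every glc center of $Y$ is dominated by a glc center of $(X',B',\Mm)$ that is not contained in $\Supp G$. So $(Y,B_Y,\NN)$ satisfies \eqref{star} by Lemma \ref{lem: star}(2).

By induction and Lemma \ref{lem: zariski}, there is a model $Y^+$ such that $L_{Y^+}$ is NQC and $\ov{L_Y}-\ov{L_{Y^+}}$ is effective and exceptional over $Y^+$. The pullback of this difference to a high model of $X$ is very exceptional over $Y^+$. By (N1) and (N2), $\PP(L_X)=\PP(L_{X'}-G)$ descends to that model and is numerically equivalent to the pullback of $L_{Y^+}$. Hence it is NQC.
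\end{proof}

\section{Gluing over algebraic spaces}\label{sec: gluing}

\subsection{Definitions}
Algebraic spaces are separated and of finite type. The following notion is due to Keel \cite{Kee99}. We write $\nu$ for the numerical dimension of a nef divisor.

\begin{defn}\label{defn: ewm}
Let $X$ be a reduced scheme, projective over $Z$. A nef $\Rr$-line bundle $L$ on $X$ is \emph{endowed with a map} (\emph{EWM}) over $Z$ if there is a $Z$-morphism $g\colon X\to V$, to an algebraic space proper over $Z$, such that $\nu(L|_\Gamma)=\dim g(\Gamma)$ for every subvariety $\Gamma$ of a closed fiber of $X\to Z$. After Stein factorization we may assume $g_*\Oo_X=\Oo_V$. We then call $g$ \emph{the map of $L$}.
\end{defn}

Semi-ample $\Rr$-line bundles are EWM, and the property is preserved by pullback.

\begin{lem}\label{lem: rigidity}
Let $p\colon X'\to X$ be a proper surjection of reduced algebraic spaces with $X$ seminormal. Any morphism $X'\to V$ that is constant on the fibers of $p$ factors through $X$. In particular, if $p$ is a morphism of projective $Z$-schemes with connected fibers and $p^*L$ is EWM, then $L$ is EWM.
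\end{lem}

\begin{proof}
The reduced image of $X'$ in $X\times V$ is proper and bijective over $X$. By seminormality it is isomorphic to $X$.
\end{proof}

We need three results from the literature. The conditions (HN) and (HSN) are those of \cite[Definition 9.18]{Kol13}. They are \'etale local, and on a normal space (HN) implies that the strata are normal.

\begin{enumerate}
\item[(G1)] Let $(X,B,\Mm)/V$ be gdlt, with $X\to V$ a contraction and $L_X\sim_{\Rr,V}0$. The stratification of $V$ by the images of the glc centers satisfies (HN) and (HSN). If $S$ is a glc center and $S\to V_S\to V$ is the Stein factorization, then the stratification of $V_S$ is the preimage of that of $V$. See \cite[Lemma 4.9 and Theorem 4.10]{LX23} for NQC g-pairs, and \cite[Sections 4 and 13]{CHLX23} in general.
\item[(G2)] Let $V$ be a stratified algebraic space satisfying (HN) and (HSN), and let $R$ be a finite stratified set-theoretic equivalence relation on $V$. Then the geometric quotient $V/R$ exists, and $V\to V/R$ is finite \cite[Theorem 9.21]{Kol13}.
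\item[(G3)] Let $D\subset X$ be an effective Cartier divisor, and let $g\colon D\to V_D$ be proper with $g_*\Oo_D=\Oo_{V_D}$. Suppose that $\Oo_D(-D)$ is $g$-ample and that $R^1g_*\Oo_D(-jD)=0$ for all $j\geq1$. Then there is a proper morphism from $X$ onto an algebraic space which has the same fibers as $g$ on $D$ and is an isomorphism outside $D$ (\cite[Theorem 6.2 and Corollary 6.11]{Art70}; cf. \cite[Theorem 2]{Fuj75}).
\end{enumerate}

Statement (G1) remains true if $V$ is an algebraic space and only $L_X\equiv_V0$ is assumed. To see this, pass to affine \'etale charts of $V$ and replace $\Mm$ with $\Mm-\ov{L_X}$.

\subsection{Extending the map from the reduced boundary}
We extend a contraction through the infinitesimal neighborhoods of the boundary. Arguments of this kind are also used in the K\"ahler minimal model program \cite{DH20}.

\begin{prop}\label{prop: extend}
Let $(X,B,\Mm)/Z$ be $\Qq$-factorial gdlt, and suppose that $L=L_X$ is NQC and big. If the restriction of $L$ to $W=\lf B\rf$ is EWM, then $L$ is EWM.
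\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We pass to a crepant model on which $cL-W$ is ample for some $c>0$.

Take $\alpha\gg0$ and run an MMP for the gklt g-pair $(X,B-\frac12W,\Mm+\alpha\ov L)$, whose log canonical divisor is big. By (M2) and (M3), it is $L$-trivial and ends with a minimal model $X_1$. The divisor $(2+\alpha)L_1-\frac12W_1$ is semi-ample and defines a birational contraction $X_1\to X_2$. The contracted curves are trivial for both $L_1$ and $W_1$. So both divisors descend to $X_2$, by the base-point-free theorem over $X_2$.

The g-pair $(X_2,B_2,\Mm)$ is crepant to $(X,B,\Mm)$, and $(4+2\alpha)L_2-W_2$ is ample. Its non-gklt locus is $W_2$, because $(X_2,B_2-\frac12W_2,\Mm)$ is gklt.

On a common log resolution, let $\tilde B$ be the crepant sub-boundary and let $\tilde W=\tilde B^{=1}$. By relative Kawamata--Viehweg vanishing, as in the connectedness lemma, $\Oo_{\tilde W}$ pushes forward to $\Oo_W$ and to $\Oo_{W_2}$. So $W_2$ is seminormal and $\tilde W\to W_2$ has connected fibers. By Lemma \ref{lem: rigidity}, $L_2|_{W_2}$ is EWM, and it suffices to show that $L_2$ is EWM.

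We replace $X$ with $X_2$. The g-pair is now only glc, but its non-gklt locus $W$ is a $\Qq$-Cartier divisor and $cL-W$ is ample. We may assume $W\neq0$. Let $g\colon W\to V_W$ be the map of $L|_W$.

\medskip

\noindent\textbf{Step 2}. We extend $g$ to every thickening of $W$ in $X$.

Choose a log resolution $\mu\colon\tilde X\to X$ to which $\Mm$ descends, with crepant sub-boundary $\tilde B$, and put $G=\mu^*W$. We can arrange that there is $F\geq0$ such that $c\mu^*L-G-F$ is ample and $\Supp\tilde B\cup\Supp G\cup\Supp F$ has simple normal crossings. Fix $t_0>0$ with $\lf\tilde B+t_0(G+F)\rf=\lf\tilde B\rf$. For $t\geq t_0$, put
$$\Delta_t=\tilde B+tG+t_0F,\qquad\mathcal J_t=\mu_*\Oo_{\tilde X}(-\lf\Delta_t\rf).$$
Then $\mathcal J_{t_0}$ is the ideal of $W$. If $kW$ is Cartier, then $\mathcal J_t\subset\Oo_X(-kW)$ for $t\geq t_0+k$. After a small general perturbation of $F$ along the components of $G$, the divisor $\lf\Delta_t\rf$ jumps by one prime divisor at a time. We have
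$$-\lf\Delta_t\rf=K_{\tilde X}+\{\Delta_t\}+A_t-(tc+1)\mu^*L,\qquad A_t=\Mm_{\tilde X}+tc\mu^*L-tG-t_0F,$$
and $A_t$ is ample for $t\geq t_0$.

Suppose that the prime divisor $Q\subset\Supp G$ jumps at $t$, and put $\mathcal Q=\Oo_Q(Q-\lf\Delta_t\rf)$. Kawamata--Viehweg vanishing gives $R^1\mu_*\Oo_{\tilde X}(-\lf\Delta_t\rf)=0$. So, for small $\epsilon>0$, the quotient $\mathcal J_{t-\epsilon}/\mathcal J_t$ is the $\Oo_W$-module $\mu_*\mathcal Q$. Over $V_W$ the divisor $L|_W$ is numerically trivial, so
$$\mathcal Q\equiv_{V_W}K_Q+\{\Delta_t\}|_Q+A_t|_Q.$$
By vanishing on $Q$, applied \'etale locally on $V_W$,
$$R^1g_*(\mathcal J_{t-\epsilon}/\mathcal J_t)\subset R^1(g\circ\mu|_Q)_*\mathcal Q=0.$$

It follows that, on the \'etale site of $V_W$, each map $g_*(\Oo_X/\mathcal J_t)\to g_*(\Oo_X/\mathcal J_{t-\epsilon})$ is surjective, with a coherent kernel of square zero. These sheaves of rings therefore define algebraic spaces which are thickenings of $V_W$ \cite[Tag 05ZT]{Sta}. The map $g$ extends to a morphism from the subscheme defined by $\mathcal J_t$ to the corresponding thickening.

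\medskip

\noindent\textbf{Step 3}. We contract.

Fix $k_0$ such that $k_0W$ is Cartier, and let $D=kk_0W$ with $k\gg0$. By Step 2 and Stein factorization, $g$ extends to a proper morphism $D\to V_D$ as in (G3). The divisor $-W$ is ample over $V_D$, since it is numerically equivalent to $cL-W$ there. For $j\geq1$, the sheaf $\Oo_D(-jD)$ is filtered by sheaves $\Oo_{k_0W}(-sk_0W)$ with $s\geq k$. So its $R^1g_*$ is zero by Serre vanishing.

Now (G3) gives a contraction $X\to V$, and we may take $V$ normal. By Lemma \ref{lem: rigidity}, $V$ is a space over $Z$, and it is proper over $Z$. The equality in Definition \ref{defn: ewm} holds for $\Gamma\subset W$ by construction. For $\Gamma\not\subset W$ it holds because $cL|_\Gamma=(cL-W)|_\Gamma+W|_\Gamma$ is big.
\end{proof}

\subsection{The contraction theorem}

\begin{thm}\label{thm: ewm}
Let $(X,B,\Mm)/Z$ be a glc g-pair such that $L=L_X$ is nef. Assume that each glc center $S$, with image $T=f(S)$, satisfies one of the following conditions:
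\begin{enumerate}
\item[(a)] $\kappa_\sigma(S^\nu/Z,L|_{S^\nu})=0$.
\item[(b)] For some dense open $T^0\subset T$, the pullback of $L$ to the seminormalization of $f^{-1}(T^0)_{\mathrm{red}}$ is EWM over $T^0$.
\end{enumerate}
Then $L$ is NQC and EWM.
\end{thm}

\begin{proof}
In case (b), let $g_T$ be the given map. Apply Lemma \ref{lem: descent} to a projective model of the Stein factorization of $g_T$ on $S^\nu$. The resulting nef divisor is big, by the equality in Definition \ref{defn: ewm}. So $L$ is numerically abundant on $S^\nu$ in both cases, and $L$ is NQC by Lemma \ref{lem: nqc}.

We prove that $L$ is EWM by induction on $\dim X$. The hypothesis passes to a gdlt modification and to its glc centers. So we may assume that the g-pair is $\Qq$-factorial gdlt.

\medskip

\noindent\textbf{Step 1}. Suppose that $L$ is not big.

Write $p^*L\equiv h^*D$, where $h\colon X'\to Y$ is a contraction, $\dim Y<\dim X$, and $D$ is nef and big. Write $D\equiv A+G$ with $A$ ample and $G\geq0$. Every $p$-contracted curve that meets $h^{-1}(Y\setminus\Supp G)$ is contracted by $h$. Hence $X\dashrightarrow Y$ restricts to a proper morphism over $Y\setminus\Supp G$, and Lemma \ref{lem: base} applies with $F=0$.

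We get $L_Y\sim_\Rr D+E_Y$ with $h^*E_Y$ exceptional over $X$. By (N2), $N_\sigma(h^*L_Y)=h^*E_Y$. If a prime divisor $v$ on $X'$ dominates a prime divisor $Q$ on $Y$, then $\sigma_v(h^*L_Y)\leq v(h^*Q)\,\sigma_Q(L_Y)$. It follows that $N_\sigma(L_Y)=E_Y$. Since $D$ is NQC, Lemma \ref{lem: zariski} gives a minimal model $Y^+$ with $\ov{L_{Y^+}}\equiv\ov D$.

Replace $X'$ so that it maps to $Y^+$. By Lemma \ref{lem: base}(2), each glc center of $Y^+$ is dominated by a subvariety of $X'$ that also dominates a glc center of $X$. So (a) passes to $Y^+$. Condition (b) passes to $Y^+$ by Lemma \ref{lem: rigidity}, since $X'\to Y^+$ has connected fibers. By induction $L_{Y^+}$ is EWM, and by Lemma \ref{lem: rigidity} so is $L$.

\medskip

\noindent\textbf{Step 2}. Suppose that $L$ is big.

By Proposition \ref{prop: extend}, it suffices to show that $L$ is EWM on $W=\lf B\rf=\bigcup S_j$. Put $W^n=\coprod S_j$ and $D^n=\coprod_{j\neq k}(S_j\cap S_k)$. By induction, the restrictions of $L$ have maps $g^n\colon W^n\to V^n$ and $D^n\to U^n$. The two inclusions $D^n\rightrightarrows W^n$ induce finite morphisms $U^n\rightrightarrows V^n$. By (G1), these are stratified, and $V^n$ satisfies (HN) and (HSN).

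Let $R$ be the equivalence relation that they generate. It preserves the strata. As the strata are normal, the restriction of $R$ to a stratum is a countable union of irreducible correspondences, each finite and surjective over a component of that stratum on both sides (cf. \cite[Lemma 9.17]{Kol13}).

We claim that each component $\Sigma$ of a stratum has a dense open subset $\Sigma^0$ which meets every $R$-class in a finite set. There is a glc center $S\subset W^n$ such that $\Sigma$ is open in $g^n(S)$. All points of an $R$-class have the same image in $Z$.

If $S$ satisfies (a), then $\Sigma$ is generically finite over its image in $Z$, and the claim follows.

If $S$ satisfies (b), let $\Sigma^0$ be the part of $\Sigma$ over $T^0$, and consider an $R$-class $O$ over a point of $T^0$. The fibers of $g^n$ over the points of $O$ are connected and $L$-trivial. The images in $X$ of the fibers over two directly related points meet. So $g_T$ maps all these fibers to a single point $y$. The set $S\cap g_T^{-1}(y)$ has finitely many components, and $g^n$ contracts each of them. Hence $O\cap\Sigma$ is finite, and the claim is proved.

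If $R$ contained infinitely many correspondences from $\Sigma'$ to $\Sigma$, then a very general point of $\Sigma'$ would be related to infinitely many points of $\Sigma^0$. So $R$ is finite. By (G2), the quotient $V^n/R$ exists, and it is proper over $Z$. The morphism $W^n\to V^n/R$ is constant on the fibers of $W^n\to W$, and $W$ is seminormal. By Lemma \ref{lem: rigidity} it descends to $W$. Since $V^n\to V^n/R$ is finite, $L|_W$ is EWM.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $L_X$ is not pseudo-effective, then (3) is part of (M2). Otherwise (3) follows from Theorem \ref{thm: zariski} and Corollary \ref{cor: termination}. A $\Qq$-factorial gdlt modification satisfies \eqref{star} by Lemma \ref{lem: star}, so (3) implies (1). A log minimal model satisfies $\ov{L_Y}\leq\ov{L_X}$, hence \eqref{star}. As $L_Y$ is nef, all its glc centers satisfy condition (a) of Theorem \ref{thm: ewm}. This gives (2).
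\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fibers}]
The condition is clearly necessary. Assume that it holds. By spreading out, every glc center satisfies condition (b) of Theorem \ref{thm: ewm}. So $L=L_X$ is NQC and has a map $g\colon X\to V$.

Write $L$ as a real combination of Cartier divisors, and perturb the coefficient vector inside the smallest rational subspace that contains it. Nearby divisors $L'$ are nef, and so are $2L'-L$ and $2L-L'$. They are also semi-ample on each $(X_z)_{\mathrm{red}}$ with $z$ a glc point, because the restriction of $L$ lies in a rational cone spanned by finitely many semi-ample line bundles. Hence $L$ is a positive combination of nef Cartier divisors $N$ that are semi-ample on these fibers and for which $g$ is also the map of $N$. It suffices to show that each such $N$ is semi-ample.

Let $\pi\colon\hat X\to X$ be the $\Pp^1$-bundle that compactifies $\operatorname{Spec}_X\bigoplus_{m\geq0}\Oo_X(mN)$. Let $X_0$ be its zero section and $X_\infty\sim X_0+\pi^*N$ its section at infinity. The divisor $X_\infty$ is nef, and the g-pair
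$$\big(\hat X,\ \pi^*B+X_0+X_\infty,\ \pi^*\Mm+\ov{X_\infty}\big)/Z$$
is glc, with the same glc points as $X$. Its log canonical divisor $\hat L=\pi^*L+X_\infty$ is nef, and it is semi-ample on the reduced fibers over these points. By Theorem \ref{thm: ewm}, $\hat L$ has a map $\hat g$.

Let $\Phi$ be a closed fiber of $g$, viewed inside $X_0$, and let $x\in\Phi$. Since $\hat L|_{X_0}=L$, the map $\hat g$ contracts $\Phi$. It does not contract the line $\pi^{-1}(x)$. So some holomorphic function near the point $\hat g(\Phi)$ pulls back to a function $\varphi$, defined near $\Phi$ in $\hat X$, which is not constant on this line near $x$.

The Taylor coefficients of $\varphi$ along the fibers of $\pi$ are sections $\varphi_m$ of $\Oo_X(mN)$ on an analytic neighborhood of $\Phi$ in $X$. For some $m\geq1$ we have $\varphi_m(x)\neq0$. Since $\Phi$ is connected and $N|_\Phi\equiv0$, the section $\varphi_m$ has no zero on $\Phi$. Thus $\Oo_X(mN)$ is trivial near $\Phi$. By GAGA and quasi-compactness, there is one $m>0$ with $\Oo_X(mN)=g^*\mathcal N$ for a line bundle $\mathcal N$ on $V$.

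By Definition \ref{defn: ewm}, $\mathcal N$ has positive top self-intersection on every integral subspace of a closed fiber of $V\to Z$. By the Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol90}, it is ample on these fibers, hence ample over $Z$. So $N$ is semi-ample over $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: complement}]
The divisor $A+\NN_X$ is $\Rr$-Cartier. Let $p\colon X'\to X$ be a resolution to which $\NN$ descends, and write $p^*(A+\NN_X)=A'+\NN_{X'}$. Then $A'\geq0$ by the negativity lemma. Since $(X,B+A,\Mm+\NN)$ is glc, $v(A')=0$ for every glc place $v$ of $(X,B,\Mm)$. As $-p^*L_X\equiv A'+\NN_{X'}$, the divisor $-L_X$ is pseudo-effective on every glc center. So \eqref{star} holds, and Theorem \ref{thm: main} applies.

Let $Y$ be a log minimal model. We may assume that there is a morphism $q\colon X'\to Y$. Put $A''=A'+p^*L_X-q^*L_Y\geq0$. Then
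$$-A''\equiv q^*L_Y+\NN_{X'}$$
is nef. The fibers of $X'\to Z$ are connected, so $\Supp A''$ is the full preimage of a proper closed subset of $Z$. As in Lemma \ref{lem: star}(1), every glc place $v$ of $Y$ is a glc place of $X$ and satisfies $v(A'')=0$. So this closed subset contains no glc point of $Y$.

Over its complement, the sum of the nef divisors $q^*L_Y$ and $\NN_{X'}$ is numerically trivial, so $L_Y$ is numerically trivial there. On the reduced fibers over the glc points, $L_Y$ is therefore semi-ample if and only if it is $\Rr$-linearly trivial. The criterion now follows from Theorem \ref{thm: fibers}. Finally, if $\NN=0$ and $L_X+A\sim_{\Rr,Z}0$, then $q^*L_Y\sim_{\Rr,Z}-A''$, and the criterion is satisfied.
\end{proof}

\end{document}
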